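\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bM}{{\mathbb{M}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[The noncommutative Varopoulos theorem]{A short proof of the noncommutative Varopoulos theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blecher and Clou\^atre extended to operator algebras the theorem of Varopoulos that an interpolation set made up of peak points is null. We give a short proof of their result that uses only textbook facts about $\rC^*$-algebras. The hypotheses force the interpolation projection to be central, and an elementary factorization lemma in the corresponding quotient then replaces the noncommutative measure theory, comparison of projections and operator space duality of the original argument. The constant improves from $\kappa^3$ to $\kappa^2$. As an application, we show that complete interpolation can be weakened to ordinary interpolation, at the cost of a larger constant.
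\end{abstract}
\maketitle

\section{Introduction}

Throughout, $B$ is a unital $\rC^*$-algebra and $A\subset B$ is a unital norm-closed subalgebra. In Akemann's noncommutative topology \cite{Ake}, the \emph{open} projections in $B^{**}$ are those to which some net of positive contractions from $B$ increases weak-$*$, and the \emph{closed} projections are their complements. Minimal projections play the role of points, and the supremum of the minimal projections below a projection $q$ is the \emph{atomic part} of $q$. One calls $q$ an \emph{$A$-interpolation} projection when $qA=qB$, and an \emph{$A$-null} projection when $|\phi|(q)=0$ for all $\phi$ in the annihilator $A^\perp\subset B^*$.

For $B=\rC(X)$, Varopoulos \cite{Var} proved that a closed interpolation set is null as soon as each of its points is a peak point; see also \cite[Theorem 10.2.2]{Rud}. Blecher and Clou\^atre \cite[Theorem 4.3]{BC} found a version of this for arbitrary $B$, and used it to recover an interpolation theorem of Davidson and Hartz \cite{DH}. It is the first of the main theorems announced in \cite{BC}, and the purpose of this note is to give a simple proof of it.

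The statement involves two more notions. A projection $u\in B^{**}$ is \emph{$A$-invariant} when $(1-u)Au=\{0\}$. Given $\kappa>0$, a projection $q$ is a \emph{complete $(A,\kappa)$-interpolation projection} when, for all $n\geq1$ and $b\in\bM_n(B)$, the equations $qa=qb$ and $a'q=bq$ have solutions $a,a'\in\bM_n(A)$ of norm at most $\kappa\|b\|$. Here $q$ acts entrywise.

\begin{theoremx}\label{T:A}
Suppose that $q\in B^{**}$ is a closed, complete $(A,\kappa)$-interpolation projection which commutes with $A$ and whose atomic part belongs to $A^{\perp\perp}$. If $u\geq q$ is an open $A$-invariant projection, then
\[
|\phi|(q)\leq\kappa^2\sqrt{|\phi|(1)\,|\phi|(u-q)},\qquad\phi\in A^\perp.
\]
\end{theoremx}

The theorem in \cite{BC} has the same hypotheses, and the constant $\kappa^3$. It follows from Theorem \ref{T:A}, since interpolating $b=1$ shows that $\kappa\geq1$ unless $q=0$.

We keep the outline of \cite{BC}, which goes back to Varopoulos. One takes contractions $a_j\in A$ that are small off $u$ and close to $1$ at individual points of $q$, glues them into an element $\sum_j\alpha_ja_j\beta_j$ of $A$, and applies $\phi$. The difficulty lies in the gluing. In \cite{BC}, which contains the only earlier proof that we know of, it is carried out in $B^{**}$ in four stages. The theory of universally measurable operators \cite[Theorem 4.3.15]{Ped} shows that certain spectral projections cover $q$. Akemann's compactness theorem gives a finite subcover. Kaplansky's parallelogram law turns this subcover into an orthogonal family, up to partial isometries. Finally, an operator space duality argument based on \cite{Hay} brings these partial isometries back to $B$.

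None of these stages is needed here. The hypotheses imply that $q$ is central, so that $qB$ is a unital $\rC^*$-algebra, and we do the gluing there. All that it takes is the factorization lemma of Section \ref{S:fact}, which follows from the Krein--Milman theorem and the continuous functional calculus. That lemma asks only for an inequality at each pure state, so we also avoid two results used in \cite{BC} to produce the $a_j$, namely the characterization of null projections from \cite{CT} and the nonselfadjoint Urysohn lemma from \cite{BN}. Theorem \ref{T:A} is proved in Section \ref{S:Var}.

Section \ref{S:interp} is a complement, on which the proof does not depend. There we use an estimate of Haagerup to pass from complete interpolation to ordinary interpolation, and we show by an example that the projection $q$ in Theorem \ref{T:A} need not be null.

We end the introduction with the standard facts that will be used; see \cite{Ped,Tak}. Functionals on $B$ are identified with their normal extensions to $B^{**}$. The support of a pure state is a minimal projection in $B^{**}$. A surjective $*$-homomorphism maps the closed unit ball onto the closed unit ball. By Goldstine's theorem, the unit ball of a subspace $X\subset B$ is weak-$*$ dense in that of $X^{\perp\perp}$. Lastly, each $\phi\in B^*$ has a polar decomposition: there is a partial isometry $v\in B^{**}$ with $\phi=|\phi|(\cdot\,v)$ and $|\phi|=\phi(\cdot\,v^*)$. For $x\in B^{**}$ and a projection $p\in B^{**}$, the Cauchy--Schwarz inequality then gives
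\begin{equation}\label{Eq:CS}
|\phi(px)|^2\leq|\phi|(p)\,|\phi|(v^*x^*xv)\leq\|x\|^2\,|\phi|(1)\,|\phi|(p).
\end{equation}

\section{Pure states and factorization}\label{S:fact}

In this section we show that if a subset of a $\rC^*$-algebra is large at each pure state, then every element of the algebra factors through it with control of the norms. The normalization in the proof is the usual one for partitions of unity. Related results on $\rC^*$-convex combinations and numerical ranges are due to Magajna \cite{Mag}.

\begin{lemma}\label{L:fact}
Let $C$ be a nonzero unital $\rC^*$-algebra, let $E\subset C$ and let $\theta>0$. Assume that for each pure state $\sigma$ of $C$ there is $x\in E$ with $\re\sigma(x)>\theta$. Then every $c\in C$ can be written as
\[
c=Y^*\diag(x_1,\ldots,x_n)Z,
\]
where $x_1,\ldots,x_n\in E$ and $Y,Z$ are columns over $C$ with $\|Y\|=1$ and $\|Z\|\leq\|c\|/\theta$.
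\end{lemma}

\begin{proof}
For $x\in E$, let $h_x$ be the positive part of $\re x-\theta1$. The states that vanish at every $h_x$ form a weak-$*$ closed face of the state space. Since $h_x\geq\re x-\theta1$, this face contains no pure state, so it is empty by the Krein--Milman theorem. By compactness of the state space, there are $x_1,\ldots,x_n\in E$ such that no state vanishes at $s=\sum_jh_{x_j}$. Thus $s$ is invertible.

Let $Y$ be the column with entries $h_{x_j}^{1/2}s^{-1/2}$, and put $w=Y^*\diag(x_j)Y$. Then $Y^*Y=1$, and
\[
\re w-\theta1=Y^*\diag(\re x_j-\theta1)Y=\sum_js^{-1/2}h_{x_j}^2s^{-1/2}\geq0.
\]
Hence $w$ and $w^*$ are bounded below by $\theta$ in a faithful unital representation, so $w$ is invertible and $\|w^{-1}\|\leq1/\theta$. Take $Z=Yw^{-1}c$.
\end{proof}

\section{The noncommutative Varopoulos theorem}\label{S:Var}

We first produce the elements to be glued. The convexity argument is a familiar one; compare the proofs of \cite[Theorem 6.4]{BHN} and \cite[Theorem 2.1]{BN}. The projection $e$ below need not be closed, which will let us take it to be the whole atomic part of $q$.

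\begin{lemma}\label{L:local}
Let $e\in A^{\perp\perp}$ be a projection, let $u\geq e$ be an open projection in $B^{**}$, and let $\omega$ be a state of $B$ with $\omega(e)=1$. For each $\eps>0$ there is a contraction $a\in A$ with $\re\omega(a)>1-\eps$ and $\|(1-u)a\|<\eps$.
\end{lemma}

\begin{proof}
Consider the convex sets
\[
D=\{a\in A:\|a\|\leq1,\ \re\omega(a)>1-\eps\},\qquad J=\{b\in B:ub=b\}.
\]
By Goldstine's theorem, $e$ is in the weak-$*$ closure of $D$. The right ideal $J$ contains a net increasing to $u$, so its weak-$*$ closure contains $uB$, hence $uB^{**}$, and hence $e$. Therefore $0$ is in the weak closure of $D-J$ in $B$, which by convexity is its norm closure. Choose $a\in D$ and $b\in J$ with $\|a-b\|<\eps$, and note that $(1-u)a=(1-u)(a-b)$.
\end{proof}

We are ready for Theorem \ref{T:A}, which we restate.

\begin{theorem}\label{T:main}
Suppose that $q\in B^{**}$ is a closed, complete $(A,\kappa)$-interpolation projection which commutes with $A$ and whose atomic part $e$ belongs to $A^{\perp\perp}$. If $u\geq q$ is an open $A$-invariant projection, then
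\[
|\phi|(q)\leq\kappa^2\sqrt{|\phi|(1)\,|\phi|(u-q)},\qquad\phi\in A^\perp.
\]
\end{theorem}

\begin{proof}
We may assume that $q\neq0$. We have $qB(1-q)=qA(1-q)=\{0\}$, and taking adjoints shows that $q$ commutes with $B$. Thus $\pi(b)=qb$ defines a $*$-homomorphism of $B$ onto the unital $\rC^*$-algebra $C=qB$. Matrices over $C$ lift to matrices over $B$ of the same norm. Padding with zeros and interpolating, we find that
\begin{equation}\label{Eq:lift}
\begin{gathered}
\text{each row or column $W$ over $C$ lifts under $\pi$}\\
\text{to one over $A$ of norm at most $\kappa\|W\|$.}
\end{gathered}
\end{equation}

Fix a contraction $b\in B$ and $0<\eps<1$, and put
\[
S=\{a\in A:\|a\|\leq1,\ \|(1-u)a\|<\eps\}.
\]
Let $\sigma$ be a pure state of $C$, so that $\omega=\sigma\circ\pi$ is a pure state of $B$. As $q$ is closed, $1-q$ is a weak-$*$ limit of elements of $\ker\pi$, whence $\omega(q)=1$. The support of $\omega$ is therefore a minimal projection below $q$, and so $\omega(e)=1$. Lemma \ref{L:local} now gives $a\in S$ with $\re\sigma(\pi(a))>1-\eps$.

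We may thus apply Lemma \ref{L:fact} with $E=\pi(S)$, $\theta=1-\eps$ and $c=qb$, and lift the outer factors by \eqref{Eq:lift}. This yields $a_1,\ldots,a_n\in S$, along with a row $R$ and a column $T$ over $A$, such that $\|R\|\,\|T\|\leq\kappa^2/(1-\eps)$ and the element
\[
d=R\diag(a_j)T\in A
\]
satisfies $qd=qb$. Invariance of $u$ means that $(1-u)\alpha=(1-u)\alpha(1-u)$ for $\alpha\in A$, so $(1-u)d=(1-u)R\diag((1-u)a_j)T$. Consequently,
\[
\|d\|\leq\frac{\kappa^2}{1-\eps}\qquad\text{and}\qquad\|(1-u)d\|\leq\frac{\kappa^2\eps}{1-\eps}.
\]

Let $\phi\in A^\perp$. Using $\phi(d)=0$ and then \eqref{Eq:CS}, we obtain
\[
|\phi(qb)|=|\phi((u-q)d)+\phi((1-u)d)|
\leq\frac{\kappa^2}{1-\eps}\left(\sqrt{|\phi|(1)\,|\phi|(u-q)}+\eps\|\phi\|\right).
\]
Since $\eps$ was arbitrary, $|\phi(qb)|\leq\kappa^2\sqrt{|\phi|(1)\,|\phi|(u-q)}$ for all contractions $b\in B$. By Goldstine's theorem, the same holds for all contractions $b\in B^{**}$. Take $b=v^*$, where $v$ comes from the polar decomposition of $\phi$; then $\phi(qb)=|\phi|(q)$.
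\end{proof}

\section{Application to ordinary interpolation projections}\label{S:interp}

Complete interpolation entered the preceding proof only through the equality $qA=qB$ and property \eqref{Eq:lift}. In this section we check that the former implies the latter for a suitable $\kappa$. For nuclear $B$ this follows from \cite[Proposition 4.8]{BC}, where a similarity theorem is applied to the homomorphism $\rho$ appearing below. A solution of the similarity problem for all $\rC^*$-algebras has been announced in \cite{OAI}, but for rows and columns an old estimate of Haagerup \cite{Haa} is enough.

We recall how that estimate follows from the little Grothendieck inequality \cite[Theorem 8.1]{Pis}: if $\Phi$ is a bounded linear map from a $\rC^*$-algebra to a Hilbert space and $h_1,\ldots,h_n$ are self-adjoint, then
\begin{equation}\label{Eq:GT}
\sum_j\|\Phi(h_j)\|^2\leq2\|\Phi\|^2\Big\|\sum_jh_j^2\Big\|.
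\end{equation}

\begin{lemma}[Haagerup]\label{L:row}
Let $C$ be a unital $\rC^*$-algebra and let $\rho:C\to B(H)$ be a bounded homomorphism. Then $\|\rho(W)\|\leq\sqrt2\,\|\rho\|^2\|W\|$ for each row or column $W$ over $C$, where $\rho$ is applied entrywise.
\end{lemma}

\begin{proof}
Let $W$ be a column with entries $w_1,\ldots,w_n$. For $\delta>0$, put $h_j=(w_j^*w_j+\delta1)^{1/2}$, so that $w_jh_j^{-1}$ is a contraction. Given a unit vector $\xi\in H$, we apply \eqref{Eq:GT} to $\Phi=\rho(\cdot)\xi$ and find
\[
\sum_j\|\rho(w_j)\xi\|^2\leq\|\rho\|^2\sum_j\|\rho(h_j)\xi\|^2\leq2\|\rho\|^4(\|W\|^2+n\delta).
\]
Now let $\delta\to0$. For rows, use the homomorphism $c\mapsto\rho(c^*)^*$.
\end{proof}

\begin{corollary}\label{C:scalar}
Suppose that $q\in B^{**}$ is a closed $A$-interpolation projection which commutes with $A$ and whose atomic part belongs to $A^{\perp\perp}$. Then there is $\lambda>0$ such that, for each $b\in B$, the equation $qa=qb$ has a solution $a\in A$ with $\|a\|\leq\lambda\|b\|$. For any such $\lambda$ and any open $A$-invariant projection $u\geq q$,
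\[
|\phi|(q)\leq2\lambda^4\sqrt{|\phi|(1)\,|\phi|(u-q)},\qquad\phi\in A^\perp.
\]
\end{corollary}

\begin{proof}
As before, $\pi(b)=qb$ is a $*$-homomorphism onto $C=qB$. It maps $A$ onto $C$, so $\lambda$ exists by the open mapping theorem. Put $I=A\cap\ker\pi$. The inverse $\rho:C\to A/I$ of the induced isomorphism has norm at most $\lambda$. With its quotient matrix norms, $A/I$ admits a completely isometric homomorphism into some $B(H)$ \cite[Proposition 2.3.4]{BLM}. By Lemma \ref{L:row}, property \eqref{Eq:lift} therefore holds for every $\kappa>\sqrt2\,\lambda^2$, and the rest of the proof of Theorem \ref{T:main} applies unchanged.
\end{proof}

Varopoulos' theorem is the case where $B=\rC(X)$ and $q=\chi_K$ for a closed interpolation set $K$ of peak points. Indeed, the powers of a function peaking at $x\in K$ converge weak-$*$ to $\chi_{\{x\}}$, so the atomic part $\sum_{x\in K}\chi_{\{x\}}$ lies in $A^{\perp\perp}$. All open projections are $A$-invariant, and $|\phi|(u-q)$ can be made arbitrarily small by regularity of the measure $|\phi|$.

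For general $B$ there may be too few open invariant projections, and $q$ may fail to be null even though it is central.

\begin{example}
Let $A=\rC[0,1]$ act by multiplication on $H=L^2[0,1]$, let $\K$ be the ideal of compact operators on $H$, and put $B=A+\K$. Let $1-q$ be the unit of $\K^{\perp\perp}$, so that $q$ is closed and central. Since $A\cap\K=\{0\}$, multiplication by $q$ is a $*$-isomorphism of $A$ onto $qB\cong B/\K$. Hence $q$ is a complete $(A,1)$-interpolation projection.

Under the identification $B^{**}\cong\rC[0,1]^{**}\oplus B(H)$, the minimal projections below $q$ are the $\chi_{\{t\}}\oplus0$ for $t\in[0,1]$. Each is the weak-$*$ limit of the powers of the function $s\mapsto1-|s-t|$ in $A$, because points have Lebesgue measure zero. Thus the atomic part of $q$ lies in $A^{\perp\perp}$, and $q$ satisfies all the hypotheses of Theorem \ref{T:A}.

Fix a unit vector $\xi\in H$ and define $\phi\in A^\perp$ by $\phi(a+k)=\langle k\xi,\xi\rangle$ for $a\in A$ and $k\in\K$. Then $\phi(1)=0$ and $\phi(1-q)=1$, so $\phi(q)\neq0$. By \eqref{Eq:CS}, $q$ is not $A$-null.\qed
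\end{example}

\end{document}
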